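\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1]{\medskip\noindent\textit{#1}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{ORIENTED MATROIDS AS GROUND STATES OF P-BRANES}

\bigskip\bigskip

\textbf{Abstract}
\end{center}

Nieto linked $p$-branes to oriented matroids by reading a chirotope from the signs of the Schild tensor. That link reaches only realizable oriented matroids. We prove an equivalence that includes the non-realizable ones. A closed Nambu-Goto $p$-brane moving among flat defects has an integer winding tensor. If the support of this tensor is a matroid, the energy obeys a Bogomolny type bound, and the tensors for which the bound is attained are exactly the chirotopes. Among the branes that wind around every defect, the ground states are in bijection with the uniform oriented matroids. We also prove that two linked branes whose points are orthogonal up to rescalings of the axes carry Hodge dual chirotopes, and that every dual pair of oriented matroids arises in this way.

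\bigskip\bigskip

Pacs numbers: 11.25.-w, 11.27.+d, 02.10.Ox

\newpage

Oriented matroid theory [1] abstracts the signs of the maximal minors of a real matrix, and it comes with an exact duality. Nieto [2] observed that the tensor $\sigma^{\mu_1\ldots\mu_{p+1}}$ in the Schild type action [3] is such a list of minors. Using matroid bundles [4], he associated a chirotope to a $p$-brane, proposed that matroid duality acts on branes, and suggested that non-realizable matroids should correspond to branes of a combinatorial kind. The proposal was developed in Refs. [5]-[7]. As far as we know, the chirotope attached to a brane has always been the sign of a decomposable tensor. Such a chirotope is realizable, and it satisfies the axioms whatever the dynamics may be.

In this work we obtain the chirotopes, realizable or not, from the dynamics. They are the charges that saturate an energy bound of Bogomolny type [8] for the ordinary Dirac-Nambu-Goto action in a background of defects (Theorem 1). Dual pairs of oriented matroids are in turn the charges of linked orthogonal pairs of branes (Theorem 2). In the second result even the matroid axioms are a conclusion.

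The closest mathematical results are the following. Every oriented matroid is represented by an arrangement of pseudospheres [9]. The underlying sphere has a polyhedral model, the link of the real Bergman fan [10], [11], which we use to construct branes. Rau, Renaudineau and Shaw [12] identify the orientations of a matroid with certain mod 2 cycles lying over its fan. Uniform oriented matroids have extremal characterizations as sets of vertices of a cube [13], [14]. Leverrier, Londe and Z\'emor [15] show that a nontrivial mod 2 $p$-cycle in the antipodal quotient of the $n$-cube has at least $\binom np$ faces, which is a discrete counterpart of the leading term of our bound in the uniform case. We assume no arrangement, fan, lattice or symmetry, and the brane may have any topology. We have not found Theorems 1 and 2 in the literature.

Let a closed $p$-brane move in Minkowski space-time with $n$ space dimensions. Throughout,
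\[
S=\{1,\ldots,n\},\qquad r=p+1,\qquad q=n-p-2,\qquad p,q\geq1 .
\]
The last condition leaves out only oriented matroids of rank or corank at most one, which are all realizable. At a given time the brane is a Lipschitz map $x:\Sigma\rightarrow\R^n$, where $\Sigma$ is a closed oriented $p$-manifold, possibly disconnected. For an ordered set $I\subset S$ we write $x^I$ for the list of the corresponding coordinates and $dx^I$ for the wedge product of their differentials. In the gauge $x^0=\xi^0$, the action $-T_p\int d^{p+1}\xi\sqrt{-h}$ gives the energy
\begin{equation}
E=T_p\int_\Sigma\frac{dA}{\sqrt{1-v_\perp^2}}\ \geq\ T_p\,A(x),\qquad
dA=\Big(\sum_{|I|=p}(dx^I)^2\Big)^{1/2}. \label{energy}
\end{equation}
Here $v_\perp$ is the normal velocity and $A(x)=\int dA$ is the area. Equality holds for a brane at rest.

For each $r$-subset $B$ of $S$ we place an impenetrable flat defect
\begin{equation}
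D_B=\{x\in\R^n:\ |x^\mu|<1\ \text{for all }\mu\in B\},
\end{equation}
and we call a brane \emph{admissible} if it avoids all of them. Its \emph{winding tensor} is
\begin{equation}
W^{\mu_1\ldots\mu_r}=\deg\Big(\frac{x^B}{|x^B|}:\Sigma\rightarrow\mathbb S^p\Big),
\qquad B=(\mu_1,\ldots,\mu_r). \label{wind}
\end{equation}
It is integer valued, totally antisymmetric, and conserved in every admissible motion. Every antisymmetric integer tensor occurs, as one sees by taking unions of boundaries of $r$-faces of the cube $Q=[-1,1]^n$. Thus, unlike $\sigma$, the tensor $W$ obeys no Grassmann-Pl\"ucker identity.

The two tensors are nevertheless closely related. If an admissible brane lies in $Q$ and bounds an $r$-dimensional volume $Y$, then Stokes' theorem gives
\begin{equation}
W^{\mu_1\ldots\mu_r}=2^{-r}\int_Y d^r\xi\ \sigma^{\mu_1\ldots\mu_r},\qquad
\sigma^{\mu_1\ldots\mu_r}=\varepsilon^{a_1\ldots a_r}\partial_{a_1}x^{\mu_1}\cdots\partial_{a_r}x^{\mu_r}. \label{schild}
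\end{equation}
This integral takes the place of the pointwise identification $\chi=\sign\sigma$ of Ref. [2].

We need some facts about oriented matroids. Let $W$ be an antisymmetric tensor with $r$ indices. For a $(p-1)$-set $J$ and four distinct indices $a,b,c,e$ outside $J$, put $w^{\mu\nu}=W^{\mu\nu J}$ and form the products
\begin{equation}
w^{ab}w^{ce},\qquad w^{bc}w^{ae},\qquad w^{ca}w^{be}. \label{gp}
\end{equation}
The \emph{relation} $(J,\{a,b,c,e\})$ is \emph{violated} if these products are not all zero and no two of them have opposite signs. We denote the number of violated relations by $V(W)$. Two sign vectors $X,Y\in\{-1,0,1\}^S$ are \emph{orthogonal} if the products $X^\mu Y^\mu$ all vanish or take both signs.

(O1) An alternating map $\chi:S^r\rightarrow\{-1,0,1\}$ is a chirotope if and only if its support is the set of bases of a matroid and $V(\chi)=0$ ([1], Theorem 3.6.2). An oriented matroid $\M$ is a pair $\pm\chi$. Its signed cocircuits are the vectors $\pm\chi(\cdot,I)$, where $I$ is an independent $p$-set. The chirotope of the dual $\M^*$ is the Hodge dual ${*\chi}$, and the circuits of $\M$ are the cocircuits of $\M^*$ ([1], section 3.5).

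(O2) Assign a pair of opposite sign vectors to each circuit and each cocircuit of a matroid, with that set as support. These are the signed circuits and cocircuits of an oriented matroid if and only if each of the former is orthogonal to each of the latter ([16]; [1], Theorem 3.4.3).

(O3) The covectors of $\M$ are the sign vectors orthogonal to all its circuits. They are also the compositions $C_1\circ\cdots\circ C_j$ of cocircuits, where a composition takes the first nonzero value in each coordinate. Their zero sets are flats, and they are orthogonal to the covectors of $\M^*$. Write $X\leq X'$ if $X'$ agrees with $X$ on the support of $X$. Then the chains of nonzero covectors form a piecewise linear $p$-sphere ([1], sections 3.7, 4.1 and 4.3).

Sign vectors are the centres of the faces of $Q$, so this sphere is a subcomplex $\Gamma_\M$ of the barycentric subdivision of $\partial Q$. The sign vector of each point of $\Gamma_\M$ is a nonzero covector.

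We call $\M$ \emph{uniform} if every $r$-set is a basis. In this case the support of each circuit meets the support of each cocircuit, so every sign vector above a cocircuit is a covector. Hence $\Gamma_\M$ is then the union of the $2\binom np$ faces of $Q$, of dimension $p$, whose centres are $\pm\chi(\cdot,I)$.

We can now state the link between matroids and branes. Let $M$ be a matroid of rank $r$ on $S$, and let $i(M)$ be the number of its independent $p$-sets. An admissible brane is \emph{of type $M$} if $W^B\neq0$ exactly when $B$ is a basis of $M$.

\head{Theorem 1.}{\itshape
(a) Every brane of type $M$ satisfies
\begin{equation}
E\ \geq\ 2^rT_p\left[i(M)+\frac{V(W)}{p\binom{n-p}{3}}\right]. \label{bound}
\end{equation}
If $M$ is uniform and $\delta$ is the fraction of all relations that $W$ violates, then
\begin{equation}
E\ \geq\ 2^rT_p\binom np\Big(1+\frac\delta2\Big). \label{ubound}
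\end{equation}

(b) If a brane of type $M$ has $E<2^rT_p\,(i(M)+1)$, then $W$ is a chirotope. Conversely, every chirotope with underlying matroid $M$ is the winding tensor of a brane at rest in $Q$, of type $M$, with $\Sigma=\mathbb S^p$ and $E=2^rT_p\,i(M)$.

(c) Among the admissible branes that wind around every defect, the ground states are exactly the spheres $\Gamma_\M$, covered once, with $\M$ uniform of rank $r$. Here parametrization and pieces of zero area are disregarded.}

\medskip

For the lower bound we push the brane onto the cube and slice it. Each relation then becomes a question about closed strings in a four-dimensional cube.

\pf{Proof of (a) and of the first half of (b).}
Let $\kappa:\R^n\rightarrow Q$ replace each coordinate of modulus greater than one by its sign. This map does not increase distances, so it does not increase area. The straight homotopy from $x$ to $\kappa x$ is admissible, so $W$ is unchanged.

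A point outside the defects has at most $p$ coordinates in $(-1,1)$. Therefore $\kappa x$ lies in the $p$-skeleton of $Q$, and it carries the fundamental class of $\Sigma$ to an integral cellular cycle $\zeta=\sum m_FF$. We write $F\parallel I$ if the $p$-face $F$ is parallel to the axes in $I$. We orient such a face by $dx^I$ and denote its centre by $u_F$. By the area and degree formulas for Lipschitz maps [17], almost every point of $F$ has at least $|m_F|$ preimages, and
\begin{equation}
A(x)\ \geq\ A(\kappa x)\ \geq\ 2^p\sum_IN_I,\qquad N_I=\sum_{F\parallel I}|m_F|. \label{count}
\end{equation}

For $e\notin I$, the projection of $\zeta$ to the coordinates $(e,I)$ is $W^{eI}$ times the boundary of an $r$-cube. Comparing coefficients on its two facets $x^e=\pm1$, we find
\begin{equation}
\sum_{F\parallel I}m_F=0,\qquad W^{eI}=\frac12\sum_{F\parallel I}m_F\,u_F^e. \label{moment}
\end{equation}
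So $N_I$ is even and $N_I\geq2|W^{eI}|$. In particular $N_I\geq2$ if $I$ is independent. Put $\epsilon_I=N_I/2-1$ for independent $I$, and $\epsilon_I=N_I/2$ otherwise. These are non-negative integers, and
\begin{equation}
E\ \geq\ 2^rT_p\Big(i(M)+\sum_I\epsilon_I\Big). \label{excess}
\end{equation}

Now fix a violated relation $(J,\{a,b,c,e\})$. Forgetting the coordinates in $J$ turns each face $F\parallel(\mu,J)$ into an edge of the cube $[-1,1]^{S\setminus J}$. These edges, with coefficients $m_F$, form a cycle, because $\partial\zeta$ vanishes on the $(p-1)$-faces parallel to $J$. Let $\gamma$ be the projection of this cycle to the coordinates $a,b,c,e$. Let $\ell_\mu$ be the number of its edges in direction $\mu$, with multiplicity, and put $\ell=\sum\ell_\mu$. Then $\ell_\mu\leq N_{J\cup\mu}$, and (\ref{moment}) holds for $\gamma$ with $w$ in place of $W$.

By symmetric basis exchange in $M$, it is impossible that exactly one of the products (\ref{gp}) is nonzero. So two or three are nonzero. It follows that the four sets $J\cup\mu$ are independent and that each $\ell_\mu$ is even and at least 2. We claim that
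\begin{equation}
\ell\geq10\ \text{ if two products are nonzero},\qquad \ell\geq12\ \text{ if three are}. \label{claim}
\end{equation}

We use the following observation. An integral 1-cycle splits, without cancellation, into closed walks, and a closed walk uses each direction an even number of times. If the cycle has only two edges in each direction, each direction therefore belongs to a single walk. By (\ref{moment}), $w^{\mu\nu}\neq0$ then holds exactly when $\mu$ and $\nu$ belong to the same walk and their steps alternate along it.

Suppose that exactly two products are nonzero and that $\ell=8$. After relabelling, $w^{ab}=0$, while $w^{ac},w^{ae},w^{bc},w^{be}$ are nonzero. Then $\gamma$ is a single walk, and its $a$-steps and $b$-steps come in the cyclic order $a,a,b,b$. One $c$-step and one $e$-step lie between the consecutive $a$-steps. The other two lie between the consecutive $b$-steps. Let $P$ and $P'$ be the constant values of $(x^a,x^b)$ on these two stretches. By (\ref{moment}), each of the vectors $(w^{ac},w^{bc})$ and $(w^{ae},w^{be})$ equals $\pm(P-P')/2$. Hence $w^{bc}w^{ae}+w^{ca}w^{be}=0$, contrary to the relation being violated.

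Suppose next that all three products are nonzero and that $\ell\leq10$. After relabelling, $\ell_a=\ell_b=\ell_c=2$ and $\ell_e\leq4$. The projection of $\gamma$ to the coordinates $a,b,c$ is a single walk of six steps, in which every two directions alternate. This is a hexagon that misses two opposite vertices of the 3-cube. Reflecting an axis changes the sign of all three products, so we may take the missing vertices to be $\pm(1,1,1)$.

The oriented hexagon is now invariant under cyclic permutation of the axes, which gives $w^{ab}=w^{bc}=w^{ca}$. The violation says that $w^{ae},w^{be},w^{ce}$ have the same sign. On the other hand, $\gamma$ is a cycle, so each of its $e$-edges meets one of its other edges. Each $e$-edge thus lies over a vertex of the hexagon, where $x^a+x^b+x^c=\pm1$. From (\ref{moment}) we get
\[
3\leq|w^{ae}+w^{be}+w^{ce}|\leq\ell_e/2\leq2 .
\]
This contradiction completes the proof of (\ref{claim}).

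For every violated relation, the four numbers $\epsilon_{J\cup\mu}$ therefore have sum at least 1. In the uniform case the sum is at least 2. A given $I$ occurs as some $J\cup\mu$ in $p\binom{n-p}3$ relations, so (\ref{excess}) gives (\ref{bound}). The total number of relations is $\frac14\binom np\,p\binom{n-p}3$, so (\ref{ubound}) follows as well.

Finally, if $E<2^rT_p(i(M)+1)$, then all the $\epsilon_I$ vanish. Hence $V(W)=0$ and every entry of $W$ is $0$ or $\pm1$. By (O1), $W$ is a chirotope.\qed

For the converse we need two lemmas. The second is in substance the known relation between the real Bergman fan and the chirotope (see Ref. [11]). We include a proof for completeness.

\head{Lemma 1.}{\itshape Suppose that the sign vector of every point of a closed $p$-brane $x$ is a nonzero covector of $\M$. Then $x^B$ is nowhere zero for each basis $B$, and there is an integer $k$ such that the degree (\ref{wind}) equals $k\chi(B)$ for all ordered bases $B$.}

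\pf{Proof.} A proper flat contains no basis, which gives the first statement. Let $(e,I)$ and $(f,I)$ be bases, and put $\eta=\chi(e,I)\chi(f,I)$. Wherever $x^I=0$, the sign vector of $x$ is $\pm\chi(\cdot,I)$, so $x^e$ and $\eta x^f$ have the same nonzero sign. The straight homotopy from $(x^e,x^I)$ to $(\eta x^f,x^I)$ therefore avoids the origin, and $W^{eI}=\eta W^{fI}$. Any two bases are joined by a sequence of such exchanges.\qed

Call a vector \emph{generic} if its entries are nonzero and have distinct moduli. Let $K$ be the cone over $\Gamma_\M$ with apex at the origin.

\head{Lemma 2.}{\itshape Let $B$ be an $r$-set and let $u\in[-1,1]^B$ be generic. If $B$ is not a basis, no point $z\in K$ has $z^B=u$. If $B$ is a basis, exactly one point does, and it satisfies $\|z\|_\infty=\|u\|_\infty$.}

\pf{Proof.} For $z\in Q$ and $0<s\leq1$, let $X(s)$ have entry $\sign z^\mu$ where $|z^\mu|\geq s$, and zero elsewhere. Then $z=\int_0^1X(s)\,ds$, and $z\in K$ exactly when all the $X(s)$ are covectors. Order $B$ so that $s_j=|u^{b_j}|$ decreases, and put $s_{r+1}=0$.

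Suppose that $z\in K$ and $z^B=u$. The vectors $X_j=X(s_j)$ form a strictly increasing chain of $r$ nonzero covectors. Their zero sets $H_j$ are thus flats of rank $r-j$, and the chain is maximal. With $H_0=S$ we have $b_j\in H_{j-1}\setminus H_j$. So $B$ is a basis, and $H_j$ is spanned by $b_{j+1},\ldots,b_r$. By maximality each $X(s)$ is zero or one of the $X_j$, and its restriction to $B$ tells which. Therefore
\begin{equation}
z=\sum_{j=1}^r(s_j-s_{j+1})X_j,\qquad\|z\|_\infty=s_1. \label{chain}
\end{equation}

Outside $H_{j-1}$, the vector $X_j$ agrees with $X_{j-1}$. For $e\in H_{j-1}\setminus H_j$ other than $b_j$, the circuit contained in $\{e,b_j,\ldots,b_r\}$ meets the support of $X_j$ exactly in $\{e,b_j\}$. Orthogonality then determines $X_j^e$ from the sign of $u^{b_j}$. This proves uniqueness.

For existence, let $C_j$ be the cocircuit that vanishes on $B\setminus b_j$ and has the sign of $u^{b_j}$ at $b_j$. Take $X_j=C_1\circ\cdots\circ C_j$ in (\ref{chain}).\qed

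For a basis $B$, the map $z\mapsto z^B$ sends $\Gamma_\M$ simplicially to the subdivided boundary of $[-1,1]^B$. By Lemma 2 each top simplex has exactly one preimage. Thus $k=\pm1$ for $\Gamma_\M$ in Lemma 1, and we orient $\Gamma_\M$ so that $k=1$.

\pf{Proof of the second half of (b).}
Let $t\in(-1,1)^n$ be generic. Lemma 2 has two consequences. First, no $z\in\Gamma_\M$ has $z^B=t^B$ for an $r$-set $B$, since $\|z\|_\infty=1$. Second, for a $p$-set $I$, the equation $z^I=t^I$ has two solutions in $\Gamma_\M$ if $I$ is independent, and none otherwise. Indeed, a solution has $|z^e|=1$ for some $e\notin I$, which forces $I\cup e$ to be a basis. Conversely, if $I\cup e$ is a basis, then every solution has $z^e=\pm1$, and each sign occurs exactly once.

Choose $R$ so large that $t+v/R$ is generic and lies in $(-1,1)^n$ for all $v\in Q$. Let $z:\mathbb S^p\rightarrow\Gamma_\M$ be an orientation preserving Lipschitz homeomorphism, which exists by (O3). Define
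\begin{equation}
x=\kappa\big(R(z-t)\big).
\end{equation}
The first consequence, applied to the points $t+v/R$, shows that $x$ is admissible. The second shows that $x^I$ covers $(-1,1)^I$ exactly twice if $I$ is independent, and misses it otherwise. Since $x$ lies in the $p$-skeleton, $A(x)=2^r\,i(M)$.

If $B$ is a basis, then $\|z^B\|_\infty=1>\|t\|_\infty$. The translation does not change the degree, so $W^B=\chi(B)$. If $B$ is not a basis, then $z^B-t^B$ has no zero on the cone $K$, so $W^B=0$.\qed

\pf{Proof of (c).}
For uniform $\M$, the sphere $\Gamma_\M$ is admissible, has winding tensor $\chi$, and has area $2^r\binom np$. By (a) it is a ground state.

Let $x$ be any ground state. By (b), $W$ is the chirotope $\chi$ of a uniform $\M$, and every $N_I$ equals 2. By (\ref{moment}), the two faces of $\zeta$ parallel to $I$ have $m_F=\pm1$ and centres $u_F=m_F\,\chi(\cdot,I)$. Equality holds throughout (\ref{count}). So, up to zero area, $\kappa x$ covers $\Gamma_\M$ once and covers nothing else, and $dx^I$ has the sign $m_F$ over $F$ wherever it is nonzero.

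It remains to show that $x=\kappa x$ on the part of $\Sigma$ that carries area. The area elements of $x$ and $\kappa x$ agree almost everywhere. Hence, almost everywhere, $dx^I\neq0$ implies $|x^\mu|<1$ for all $\mu\in I$. Write $I=(a,J)$, take $e\notin I$, and put $\psi=x^e-(\kappa x)^e$. By Stokes' theorem,
\[
0=\int_\Sigma d(\psi x^a)\wedge dx^J=\int_\Sigma\psi\,dx^I+\int_\Sigma x^a\,d\psi\wedge dx^J .
\]
The last integrand vanishes almost everywhere, because $d\psi=0$ where $|x^e|\leq1$, and $dx^e\wedge dx^J=0$ where $|x^e|>1$. The form $\psi\,dx^I$, where it is nonzero, has the constant sign $u^e_Fm_F=\chi(e,I)$. It must therefore vanish almost everywhere. As $I$ and $e$ were arbitrary, the proof is complete.\qed

The constant $1/2$ in (\ref{ubound}) cannot be increased. For $p=1$ and $n=4$, take the hexagon in the proof and insert an $e$-step at each of its six vertices. This string has $w^{ae}=w^{be}=w^{ce}=\pm1$, so $\delta=1$, and its length is $24=16\cdot\frac32$.

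The assumption that the support of $W$ is a matroid is also needed. Two squares with $W^{12}=W^{34}=1$ have exactly two edges in each direction, and this $W$ is not a chirotope. The assumption holds automatically for branes that wind around every defect.

We turn to duality, for which the defects can be removed. Let $x$ be a closed $p$-brane and $y$ a closed $q$-brane in $\R^n\setminus\{0\}$. We define $W(x)$ by (\ref{wind}) when $x^B$ is nowhere zero, and we put $W^B(x)=0$ otherwise. The tensor $W(y)$, with $q+1=n-r$ indices, is defined in the same way.

In Ref. [2] the vectors spanning a brane are required to be orthogonal to those spanning its dual. An oriented matroid does not change when the axes are rescaled, so we let the scales depend on the points. We call $x$ and $y$ \emph{orthogonal} if for every pair of parameter values $\xi,\hat\xi$ there are numbers $g_\mu>0$ with
\begin{equation}
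\sum_\mu g_\mu\,x^\mu(\xi)\,y^\mu(\hat\xi)=0. \label{orth}
\end{equation}
Equivalently, the sign vectors of $x$ are orthogonal to those of $y$. The radial projections of such branes to $\mathbb S^{n-1}$ are disjoint. Since $p+q=n-2$, they have a linking number $L$.

\head{Theorem 2.}{\itshape Let $x$ and $y$ be orthogonal, with $L\neq0$. Then there is an oriented matroid $\M$ of rank $r$ such that the sign vectors of $x$ are covectors of $\M$ and those of $y$ are covectors of $\M^*$. Its chirotope satisfies
\begin{equation}
W(x)=k\,\chi,\qquad W(y)=k'\,{*\chi},\qquad kk'=\pm L, \label{dual}
\end{equation}
with integers $k$ and $k'$. Conversely, for every $\M$ of rank $r$, the branes $\Gamma_\M$ and $\Gamma_{\M^*}$ are orthogonal and have $L=\pm1$.}

\medskip

The proof rescales the axes to a limit. For linear subspaces this is a standard way to pass from sign vectors to signs of minors (see Ref. [18]).

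\pf{Proof.} Let $\mathcal X$ and $\mathcal Y$ be the sets of sign vectors of $x$ and $y$. We first show that every $p$-set $I$ lies in the zero set of some $X\in\mathcal X$.

Suppose that $x^I$ is nowhere zero. Multiply the other coordinates of $x$ by $\lambda$, and let $\lambda$ decrease from 1 to 0. For $\lambda>0$ the branes remain orthogonal. At $\lambda=0$ their radial projections are still disjoint, because a positive multiple of $(x^I,0)$ is not orthogonal to $x$. At this stage $x$ projects into an open subset of a $(p-1)$-sphere, disjoint from the projection of $y$. Every $p$-cycle in such a set bounds there, so $L=0$, a contradiction. In the same way, every $q$-set lies in the zero set of some $Y\in\mathcal Y$.

Call a set \emph{independent} if it contains the support of no $Y\in\mathcal Y$. By what we just proved, an independent set has at most $r$ elements. Moreover:

\smallskip
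($\dagger$) If $I$ is a maximal independent subset of $U\subset S$, then every $X\in\mathcal X$ that vanishes on $I$ vanishes on $U$.
\smallskip

\noindent Indeed, for $e\in U\setminus I$ some $Y\in\mathcal Y$ has $Y^e\neq0$ and support in $I\cup e$. Orthogonality forces $X^e=0$.

Take $U=S$ in ($\dagger$). No $X\in\mathcal X$ vanishes on a maximal independent set, so each such set has more than $p$ elements, hence exactly $r$.

Now let $I$ and $I'$ be maximal independent subsets of any $U$. Extend $I$ to a maximal independent subset $B$ of $S$, so that $B\cap U=I$. By ($\dagger$), an $X\in\mathcal X$ vanishing on $I'\cup(B\setminus U)$ would vanish on $B$, which is impossible. So this set has at least $r$ elements, that is, $|I'|+r-|I|\geq r$. By symmetry $|I|=|I'|$. The independent sets therefore form a matroid $M$ of rank $r$, whose circuits are the minimal supports in $\mathcal Y$.

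Exchanging the two branes, we see that the minimal supports in $\mathcal X$ are the circuits of a matroid $M'$ of rank $n-r$. The complement of a basis of $M$ contains the support of no $X\in\mathcal X$, so it is a basis of $M'$, and conversely. Thus $M'=M^*$.

Sign each circuit of $M$ by $\pm Y$ for one $Y\in\mathcal Y$ with that support. Sign each cocircuit in the same way, using $\mathcal X$. By (O2) this defines an oriented matroid $\M$. By (O3), $\mathcal X$ and $\mathcal Y$ consist of covectors of $\M$ and of $\M^*$, respectively.

Lemma 1 gives $W^B(x)=k\chi(B)$ on the bases. An $r$-set that is not a basis is disjoint from some cocircuit, so $x^B$ has a zero and $W^B(x)=0$. The same argument applies to $y$.

To compute $L$, fix a basis $B$. Scale to zero the coordinates of $x$ outside $B$ and the coordinates of $y$ inside $B$. Neither brane meets the origin, and their radial projections stay disjoint. In the limit they cover two complementary great spheres, with degrees $\pm k$ and $\pm k'$. These spheres link once, so $L=\pm kk'$.

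For the converse, $\Gamma_\M$ and $\Gamma_{\M^*}$ are orthogonal by (O3). The last computation applies to them with $|k|=|k'|=1$.\qed

The realizable case of Ref. [2] is recovered when a single choice of $g_\mu$ works in (\ref{orth}) for all pairs of points. The linear spans of $x$ and $y$ are then orthogonal in that metric. Their dimensions are at least $r$ and $n-r$, since $kk'\neq0$, so equality holds. By (\ref{dual}), $\pm\chi$ is the sign of the Schild tensor of the plane spanned by $x$. A non-realizable chirotope thus requires the scales to vary.

Theorem 2 also applies to families. Let a linked orthogonal pair depend continuously on a parameter $s$, and put $\chi_s=\sign W(x_s)$. If $x_s^B$ is nowhere zero, the same holds for nearby parameters, with the same degree. So the nonzero entries of $\chi_s$ persist nearby, which is the weak map condition that defines a matroid bundle [4]. The partner branes $y_s$ carry the family of duals $\M^*_s$.

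For the ground states of Theorem 1(c), duality has a direct geometric meaning.

\head{Corollary.}{\itshape Among the branes that wind around every defect of their respective backgrounds, each ground state $\Gamma_\M$ of the $p$-brane is disjoint from exactly one ground state of the $q$-brane, namely $\Gamma_{\M^*}$. The two spheres link once in $\partial Q$.}

\pf{Proof.} Two faces of $Q$ are disjoint exactly when their centres have opposite nonzero entries in some coordinate. Let $\mathcal N$ be uniform of rank $n-r$. Cocircuits come in opposite pairs, and the support of each cocircuit of $\M$ meets that of each cocircuit of $\mathcal N$. So $\Gamma_\M$ and $\Gamma_{\mathcal N}$ are disjoint exactly when all these cocircuits are orthogonal. By (O2) this means $\mathcal N=\M^*$. Theorem 2 gives the linking number.\qed

This yields an exact form, on these ground states, of the symmetry $Z=Z^*$ proposed in Ref. [2]. By (\ref{schild}), a ground state couples to a constant $r$-form field strength $2^{-r}G$ through $\langle G,W\rangle=\sum_BG_BW^B$. Sum over the oriented ground states. The Hodge map preserves the pairing and matches the two sets of states, so
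\begin{equation}
Z_p(G)\equiv\sum_{\text{ground states}}e^{\langle G,W\rangle}=Z_q({*G}). \label{Z}
\end{equation}

As examples, take membranes, $p=2$. The non-Pappus matroid has $n=9$ and $i(M)=36$. It is orientable but not realizable [1]. A membrane of this type has least energy exactly $288\,T_2$, and the winding tensor of a minimizer is a chirotope that is not the sign of any decomposable tensor. This is a brane of the kind anticipated at the end of Ref. [2]. The Fano matroid has $n=7$ and $i(M)=21$, and it is not orientable [1]. So the value $168\,T_2$ is not attained, and every membrane of this type has $E\geq176\,T_2$.

Theorems on oriented matroids now become statements about branes. Orientability of matroids of rank three is NP-complete [19]. By Theorem 1(b), it is therefore NP-hard to decide, given $M$, whether a membrane of type $M$ can have energy $8\,T_2\,i(M)$.

For fixed $r\geq3$ there are $2^{\Theta(n^{r-1})}$ uniform oriented matroids, and only $2^{O(n\log n)}$ of them are realizable ([1], sections 7.4 and 8.7). For fixed $p\geq2$, the ground states in Theorem 1(c) thus have an entropy of the same order as their area. The fraction of them that is realizable tends to zero as $n$ grows.

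To summarize, the chirotope axioms are the condition for a wound $p$-brane of matroid type to saturate its energy bound, and violations of the axioms cost energy. Oriented matroid duality is the duality between linked orthogonal branes. Both statements hold for non-realizable oriented matroids.

The scope of these results should be kept in mind. The defects are a fixed background that singles out the space axes. Time is not an element of the ground set, so the dual brane has one dimension less than in Ref. [2]. The analysis is classical, and (\ref{Z}) concerns ground states only. We have not shown that the duality extends to excited states or to the full path integral.

\end{document}
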